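\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\access}{\mathsf{access}}
\newcommand{\A}{\mathsf{A}}

\title{Tight Space for Encoding Range Majority\\ with Variable Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
An encoding for range $\tau$-majority queries must, without access to
the array $\A[1..n]$, point to an occurrence of each element that fills
at least a $\tau$ fraction of a given range. Gawrychowski and Nicholson
[WADS 2017] gave an encoding with $\Oh(n\lg(1/\tau))$ bits and
$\Oh(1/\tau)$ query time. We reduce the space to $n\lg(1/\tau)+\Oh(n)$
bits, and also support any threshold $\beta\ge\tau$, chosen at query
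time, in $\Oh(1/\beta)$ time. More precisely, we show that
$n\lg\min\{1/\tau,\,n/\lg n\}\pm\Oh(n)$ bits are necessary and sufficient
for every $\tau\in(0,1/2]$. The same techniques store the array itself in
$nH_0+o(n)(H_0+1)$ bits with $\Oh(1/\beta)$ query time for all $\beta$,
which closes a gap left open for majority queries by Belazzougui et
al.\ [Algorithmica 2021].
\end{abstract}

\section{Introduction}

The task of finding the frequent items of a list goes back at least to
Misra and Gries~\cite{MG82}. An element is called a $\tau$-majority of a
list if it accounts for at least a $\tau$ fraction of the entries. We
study the range version of this task, introduced by Karpinski and
Nekrich~\cite{KN08}: an array $\A[1..n]$ is fixed in advance, and a query
asks for the $\tau$-majorities of a subarray $\A[i..j]$. There may be
$\lfloor 1/\tau\rfloor$ of them, so $\Oh(1/\tau)$ time is optimal in the
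worst case.\footnote{We work in the word-RAM model with multiplication,
division and words of $w=\Omega(\lg n)$ bits. Logarithms are binary.}

Following earlier work~\cite{DHMNS13,GHMN11}, Belazzougui et
al.~\cite{BGMNN21} reached this time with $(1+\varepsilon)nH_0+o(n)$
bits, even when the threshold is part of the query. Here $\varepsilon>0$
is any constant and $H_0=\sum_a (n_a/n)\lg(n/n_a)$, where $n_a$ is the
number of occurrences of $a$. Any structure that reports the elements
themselves determines $\A$, and so may need $\Theta(n\lg n)$ bits.

Navarro and Thankachan~\cite{NT16} avoided this cost by moving to the
\emph{encoding model}. The array is discarded after preprocessing, and a
\emph{range $\tau$-majority position query} returns, for each
$\tau$-majority of $\A[i..j]$, one position in $[i,j]$ where it occurs.
They showed that $\Theta(n\lg(1/\tau))$ bits is the right order of
magnitude. The best bounds known to us are due to Gawrychowski and
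Nicholson:

\begin{theorem}[\cite{GN17}]
\label{thm:previous}
\begin{enumerate}
\item For $\tau\in(0,1/2]$, range $\tau$-majority position queries can be
  answered in $\Oh(1/\tau)$ time from an encoding of
  $\Oh(n\lg(1/\tau))$ bits.
\item For an integer $k\ge2$, an encoding that only decides whether a
  range has a $1/k$-majority needs $n\lg(k/e)-\Theta(k^4\lg k)$ bits.
\end{enumerate}
\end{theorem}

\noindent Two questions remain. First, the space bounds are an
unspecified constant factor apart. Second, a user who asks for the
$\beta$-majorities, for some $\beta\ge\tau$, should pay $\Oh(1/\beta)$
time rather than $\Oh(1/\tau)$. Navarro and Thankachan obtain a time that
depends on $\beta$ by raising the space to $\Oh(n\lg^2(1/\tau))$ bits, and
keeping a copy of Theorem~\ref{thm:previous} for each power of two costs
the same. Our main theorem answers both questions with one encoding:

\begin{theorem}
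\label{thm:upper}
Let $\tau\in(0,1/2]$. Every array $\A[1..n]$ has an encoding of
\[ n\lg\min\{1/\tau,\;n/\lg n\}+\Oh(n) \]
bits that, given a range and any $\beta\in[\tau,1]$, answers the range
$\beta$-majority position query in $\Oh(1/\beta)$ time. It also returns
the exact frequency of each $\beta$-majority.
\end{theorem}

The hidden constants do not depend on $\tau$ or $\beta$. Queries are
deterministic, their time bounds are worst-case, and they use
$\Oh(1/\beta)$ words of working memory. We do not optimize the
construction time or the constant in the $\Oh(n)$ term, so the gain in
space concerns small $\tau$.

The proof has three steps. First, we rename the entries of $\A$ by
integers whose average is $\Oh(1/\tau)$, without changing the answer to
any query. Second, we build an index for a single threshold that needs
only $\varepsilon$ bits per entry. It uses hashing and interval colouring
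to share counters between ranges of all lengths without storing pointers
to them. Third, we keep $\Oh(\lg(1/\tau))$ such indices and pay for them
by compressing the renamed array. This works because the entries that
matter to many of the indices tend to lie close to an equal entry, and
can therefore be written with fewer bits.

\paragraph{Implications.}
When the array is available, the result of~\cite{GN17} gives an index of
$\Oh(n\lg(1/\tau))$ bits on top of it. Our second step removes the
dependence on $\tau$.

\begin{theorem}
\label{thm:index}
Suppose that an array of $n$ integers of $\Oh(\lg n)$ bits is stored in
$\mathcal{S}(n)$ bits with constant-time access. For any $\tau\in(0,1/2]$
and any constant $\varepsilon>0$, its range $\tau$-majorities can be
reported in $\Oh(1/\tau)$ time using $\mathcal{S}(n)+\varepsilon n+o(n)$
bits in total.
\end{theorem}

For variable thresholds on large alphabets, Belazzougui et
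al.~\cite{BGMNN21} offer a choice: either $(1+\varepsilon)nH_0+o(n)$ bits
and $\Oh(1/\beta)$ time, or $nH_0+o(n)(H_0+1)$ bits and
$(1/\beta)\cdot\omega(1)$ time. They list this gap among their open
problems. Our third step gives the smaller space and the smaller time
together.

\begin{theorem}
\label{thm:compressed}
Let $\A[1..n]$ be an array over $[1,\sigma]$ in which every element of
$[1,\sigma]$ occurs. It can be stored in
\[ nH_0+\Oh\bigl(\min\{n,\;nH_0/\lg\lg n\}\bigr)+o(n) \]
bits, so that any entry can be read in $\Oh(1)$ time, and the
$\beta$-majorities of any range can be reported in $\Oh(1/\beta)$ time for
any $\beta\in(0,1]$ given with the query.
\end{theorem}

\paragraph{Lower Bound.}
Theorem~\ref{thm:previous} already shows that our space is optimal up to
$\Oh(n)$ bits for $\tau=1/k$ with $k\le(n/\lg n)^{1/4}$. We extend this to
all $\tau$. For the decision version we extend it to
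$k\le(n/\lg n)^{1/2}$.

\begin{theorem}
\label{thm:lower}
\begin{enumerate}
\item For any $\tau\in(0,1/2]$, an encoding that counts the
  $\tau$-majorities of any range needs
  $n\lg\min\{1/\tau,\,n/\lg n\}-\Oh(n)$ bits in the worst case.
\item For any integer $k\ge2$, an encoding that decides whether a range
  has a $1/k$-majority needs $n\lg(k/e)-\Oh(k^2\lg k)$ bits in the worst
  case.
\end{enumerate}
\end{theorem}

\paragraph{Related Work.}
Several of our ingredients come from earlier papers. The regions of
Section~\ref{sec:regions} and the bound on their total length are due to
Navarro and Thankachan~\cite{NT16}, and our renaming is a variant of their
coalescing step with a different order and analysis. Candidate sets for
windows of doubling length are from Durocher et al.~\cite{DHMNS13}.
Belazzougui et al.~\cite{BGMNN21} represent candidates by marking extreme
occurrences. Gawrychowski and Nicholson~\cite{GN17} share counting
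information between window lengths, using pointers. Hashing consecutive
keys to consecutive cells, which replaces those pointers here, is also the
aim of locality-preserving perfect hashing~\cite{PSL23}, although the
constructions differ. Writing an entry as the distance to its previous
occurrence is Elias's interval coding~\cite{E87}.

Encodings with the correct leading constant are known for other range
queries, such as minimum~\cite{FH11} and top-$k$~\cite{GN15}; see
also~\cite{BFGL26} for element distinctness. Majorities have also been
studied in dynamic arrays~\cite{GHN16} and on tree paths~\cite{GHN18}.

\section{Preliminaries}

Throughout, $n$ is the length of the input and all stored integers have
$\Oh(\lg n)$ bits. Some structures are built on arrays of a different
length $\nu$. Their additive terms are still expressed in $n$, and include
a pointer to each component. The value $\lfloor\lg x\rfloor$ can be
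computed in constant time~\cite{FW93}. Intervals are intervals of
integers, and $f_a(I)$ is the number of occurrences of the element $a$ in
the interval $I$.

We use integer thresholds. A \emph{query} is a triple $(i,j,m)$ with
$1\le m\le j-i+1$, and its \emph{ratio} is $(j-i+1)/m$. The answer lists,
for each $a$ with $f_a([i,j])\ge m$, one occurrence of $a$ in $[i,j]$ and
the number $f_a([i,j])$. The $\beta$-majorities are obtained with
$m=\lceil\beta(j-i+1)\rceil$, which gives ratio at most $1/\beta$.

Let $\Phi(x,y)=x\lg(2+y/x)$, with $\Phi(0,y)=0$. Then
$\lg\binom{y}{x}\le\lg\binom{x+y}{x}=\Oh(\Phi(x,y))$. For any
$\lambda\ge1$ we have $2+y/x\le\lambda(2+y/(\lambda x))$. Since
$\lg(2+z)\le1+z$ for $z\ge0$, it follows that
\begin{equation}
\label{eq:phi}
\Phi(x,y)\le x\lg(2\lambda)+y/\lambda \qquad\text{for all }\lambda\ge1.
\end{equation}

\begin{lemma}[\cite{P08}]
\label{lem:bitvector}
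A bit vector of length $\nu\ge2$ with $x$ ones can be stored in
$\lg\binom{\nu}{x}+\Oh(\nu/\lg^2\nu)$ bits with constant-time $\access$,
$\rank$ (the number of ones in a prefix) and $\select$ (the position of
the $t$-th one).
\end{lemma}

\begin{lemma}[\cite{RRR07}]
\label{lem:dictionary}
A set of $x$ integers from $[1,y]$ can be stored in
$\lg\binom{y}{x}+o(x)+\Oh(\lg\lg y)$ bits, so that the $t$-th smallest
member, and the rank of a given member, can be found in constant time.
\end{lemma}

\noindent Given non-negative integers $y_1,\ldots,y_x$ with sum at most
$y$, we can apply Lemma~\ref{lem:dictionary} to the numbers
$t+y_1+\cdots+y_t$. This takes $\Oh(\Phi(x,y)+\lg n)$ bits and returns any
prefix sum, and so any entry, in constant time. We call it a \emph{prefix
sum structure}.

\begin{lemma}[\cite{HT01}]
\label{lem:mph}
For any set $X\subseteq[1,y]$, some bijection from $X$ to $[1,|X|]$ can be
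stored in $\Oh(|X|+\lg\lg y)$ bits and evaluated on members of $X$ in
constant time.
\end{lemma}

We also use the universal hash functions of Carter and
Wegman~\cite{CW79}. A random \emph{seed} of $\Oh(\lg n)$ bits defines, for
every $y\ge1$, a function into $[1,y]$ that can be evaluated in constant
time. Two distinct keys collide under it with probability at most $1/y$.

\section{Upper Bound}

\subsection{Region Decomposition}
\label{sec:regions}

Fix an array and an integer $K\ge1$. A non-empty interval $I$ of positions
is \emph{$K$-dense} for $a$ if $|I|\le Kf_a(I)$. If a query of ratio at
most $K$ reports $a$, then its range is $K$-dense for $a$. We start with a
standard covering argument.

\begin{lemma}
\label{lem:cover}
If an interval $R$ is a union of intervals that are $K$-dense for $a$,
then $|R|\le2Kf_a(R)$.
\end{lemma}

\begin{proof}
Take a minimal subfamily with union $R$. Among any three intervals with a
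common point, one is contained in the union of the other two. Hence no
point is covered more than twice, and summing over the subfamily gives
$|R|\le\sum_I|I|\le K\sum_I f_a(I)\le2Kf_a(R)$.
\qed
\end{proof}

The \emph{$K$-regions} of $a$ are the maximal intervals in the union of
all intervals that are $K$-dense for $a$. Regions of different elements
count as different objects, even if they coincide as intervals. A region
$R$ of $a$ \emph{owns} the occurrences of $a$ in $R$, and its
\emph{weight} $f(R)$ is their number. A single position is $K$-dense for
its element, so every position has exactly one owner. By
Lemma~\ref{lem:cover}, $|R|\le2Kf(R)$.

Many regions can overlap at one position. The next lemma shows that they
can nevertheless be told apart by names that are small on average.

\begin{lemma}
\label{lem:rename}
For every array $\A[1..n]$ and integer $K\ge1$, there is an array
$S[1..n]$ of positive integers with $\sum_pS[p]\le11Kn$, such that every
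query of ratio at most $K$ has the same correct answers in $S$ as in $\A$.
\end{lemma}

\begin{proof}
Say that two $K$-regions of $\A$ \emph{conflict} if they intersect after
each is extended by one position on both sides. Process the regions by
non-increasing length. Give each the smallest positive label not used by
an earlier region that conflicts with it. Let $S[p]$ be the label of the
owner of $p$.

The regions that come after a region $Q$ and conflict with it all lie in
one interval of length $3|Q|+2\le5|Q|$. Their total weight is therefore at
most $5|Q|$. The label of $R$ is at most one plus the number of earlier
regions that conflict with $R$, so
\[ \sum_pS[p]\le\sum_Rf(R)+\sum_Q5|Q|\le n+10Kn\le 11Kn. \]

It remains to prove the following for every interval $I$: the elements of
$\A$ for which $I$ is $K$-dense, and the labels of $S$ for which $I$ is
$K$-dense, define the same sets of occurrences in $I$.

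Suppose that $I$ is $K$-dense for $a$ in $\A$. Then $I$ lies in a region
$R$ of $a$. No other region with the label of $R$ intersects $R$. So in
$I$ this label appears exactly at the occurrences of $a$.

Conversely, suppose that $I$ is $K$-dense for a label $x$ in $S$. Let
$R_1,\ldots,R_q$, from left to right, be the regions with label $x$ that
own a position of $I$, and let $a_t$ be the element of $R_t$. If $q=1$,
then $I$ is $K$-dense for $a_1$ in $\A$, and the previous paragraph
applies with $R=R_1$. If $q\ge2$, cut $I$ into pieces $I_1,\ldots,I_q$
just after the positions $\max R_t+1$, for $t<q$. Since these regions do
not conflict, $I_t$ contains $I\cap R_t$ and also a position outside
$R_t$: namely $\max R_t+1$ if $t<q$, and $\min R_q-1$ if $t=q$. An
interval that meets $R_t$ and is $K$-dense for $a_t$ lies inside $R_t$.
Hence $Kf_{a_t}(I_t)<|I_t|$. Every position of $I_t$ with label $x$ holds
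$a_t$, so summing over $t$ shows that $I$ is not $K$-dense for $x$, a
contradiction.
\qed
\end{proof}

\subsection{Tight Space with a Fixed Threshold}
\label{sec:fixed}

We next build a small index that answers queries by reading a few entries
of the array. It cuts the array into blocks, and scans the blocks that
contain the endpoints of the query. To count the scanned elements in
worst-case linear time we use the following lemma, which is proved in
Appendix~\ref{app:tables}.

\begin{lemma}
\label{lem:tables}
Let an array of length $\nu\le2n$ be cut into blocks of length $B$, the
last possibly shorter. We can store $\Oh(\nu/B+\lg^3n)$ bits so that, for
any interval $I$ inside one block, $\Oh(B)$ time and array accesses
suffice to build:
\begin{itemize}
\item a list of the distinct elements in $I$, with one position each; and
\item a table that returns $f_a(I)$ in constant time for any element $a$.
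\end{itemize}
\end{lemma}

\noindent In particular, any query whose range meets at most two blocks
can be answered in $\Oh(B)$ time. We go through both lists, add the two
frequencies of each element, and skip the elements of the second list that
also occur in the first.

For a longer range we keep a short list of candidates, and we need their
frequencies in the whole blocks between the endpoints. We will store only
one counter for each relevant pair of an element and a block. The
difficulty is to lay the counters out so that those of one element are
adjacent, and can be found using $\Oh(1)$ bits per counter.

\begin{lemma}
\label{lem:index}
Let $S[1..\nu]$ be an array with $\nu\le n$, and let $K\ge1$ and $s\ge2$
be integers. There is an index of $\Oh((\nu/s)\lg s+\sqrt n\lg n)$ bits
that answers every query of ratio at most $K$ with $\Oh(sK)$ time and
accesses to $S$. If $S$ has at most $K$ distinct elements, the same bounds
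can be achieved for queries of arbitrary ratio.
\end{lemma}

\begin{proof}
Let $B=sK$. If $\nu\le B$, then Lemma~\ref{lem:tables} suffices.
Otherwise, conceptually repeat the last entry until $B$ divides $\nu$,
which at most doubles $\nu$. Number the blocks from $1$ to $N=\nu/B$ and
apply Lemma~\ref{lem:tables} to them.

\paragraph{Candidates.}
For each $D=2^cB\le\nu$, with $c=0,1,\ldots$, and each multiple $z$ of $D$
in $[1,\nu]$, define the \emph{window}
\[ W(D,z)=[z-2D+1,\,z+2D]\cap[1,\nu]. \]
It is a union of blocks. Its \emph{candidates} are the elements that occur
in it at least $D/K$ times. For the last claim of the lemma we instead
take all elements that occur in it. In both cases there are at most $4K$
candidates. For each candidate we \emph{mark} its last occurrence in the
window at or before $z$, and its first occurrence in the window after $z$,
when these exist.

For a fixed $D$ there are at most $8K\nu/D=8\nu/(2^cs)$ marks. Represent a
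mark $p$ of $W(D,z)$ by the integer $4(z-D)+(p-z+2D)$, which lies in
$[4(z-D)+1,4z]\subseteq[1,4\nu]$. Store these integers with
Lemma~\ref{lem:dictionary}, and the number of marks of each window in a
prefix sum structure. We can then list the marks of a window in $\Oh(K)$
time. By~\eqref{eq:phi} with $\lambda=2^cs$, the space is
$\Oh(\nu(c+\lg s)/(2^cs)+\lg n)$ bits. Over all $c$ this is
$\Oh((\nu/s)\lg s+\lg^2n)$.

\paragraph{Runs and colours.}
The \emph{runs} of $a$ are the maximal intervals in the union of all
windows, of all lengths, that have $a$ as a candidate. Each run is a union
of blocks, and runs of different elements count as different objects. We
claim that for every interval $J$,
\begin{equation}
\label{eq:packing}
\sum_{\text{runs }R\subseteq J}|R|\le8K|J|.
\end{equation}
With the first definition of candidates, a window is $4K$-dense for each
of its candidates. So a run $R$ of $a$ has $|R|\le8Kf_a(R)$ by
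Lemma~\ref{lem:cover}, and the claim follows because the runs of one
element are disjoint. With the second definition, each position lies in at
most $K$ runs, and the claim is immediate.

Take a universal hash function $h$ from the elements to $[1,K]$, and let
each run inherit the hash value of its element. Process the runs by
non-increasing length. The \emph{colour} $r(R)$ is the smallest positive
integer not used by an earlier run that intersects $R$ and has the same
hash value.

Let $\delta(R)$ be the number of all earlier runs that intersect $R$.
Intersecting runs belong to different elements, so
$\mathbb{E}[r(R)]\le1+\delta(R)/K$. The runs that come after a run $Q$ and
intersect it lie in one interval of length $3|Q|$.
Thus~\eqref{eq:packing} gives $\sum_R|R|\,\delta(R)\le24K\sum_Q|Q|$.
Using~\eqref{eq:packing} again with $J=[1,\nu]$,
\[ \mathbb{E}\Bigl[\sum_R|R|\,r(R)\Bigr]\le25\sum_R|R|\le200K\nu. \]
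We fix and store a function $h$ for which the sum is at most $200K\nu$.

Let $P$ be the set of pairs $(a,u)$ such that block $u$ lies in a run of
$a$. Give each pair the colour of that run, and let $P_r$ be the set of
pairs of colour $r$. Dividing the last bound by $B$ gives
\begin{equation}
\label{eq:colours}
|P|\le\sum_r r\,|P_r|\le200\nu/s.
\end{equation}
Apply Lemma~\ref{lem:mph} to $P$, and store the colours, in the order
given by the bijection, in a prefix sum structure. By~\eqref{eq:colours}
this takes $\Oh(\nu/s+\lg n)$ bits. It returns the colour of any pair in
$P$ in constant time.

\paragraph{Counters.}
The \emph{key} of $(a,u)$ is $(h(a)-1)N+u\in[1,\nu]$. Two pairs of $P_r$
with the same key would belong to intersecting runs with the same hash
value and colour. So the keys within $P_r$ are distinct. For each colour
$r$ we store these keys with Lemma~\ref{lem:dictionary}. We also build a
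prefix sum structure that holds, in key order, the frequency of $a$ in
block $u$ for each $(a,u)\in P_r$. These frequencies sum to at most $\nu$.

Suppose that blocks $u,\ldots,v$ lie in one run of $a$. The pairs
$(a,u),\ldots,(a,v)$ have the same colour and consecutive keys, so their
counters are adjacent. We look up the colour of $(a,u)$, find the rank of
its key, and subtract two prefix sums. This gives the frequency of $a$ in
these blocks in constant time.

Colour $r$ costs $\Oh(\Phi(|P_r|,\nu)+\lg n)$ bits. By~\eqref{eq:phi} with
$\lambda=2^rs$, and then~\eqref{eq:colours},
\[ \sum_r\Phi(|P_r|,\nu)\le
   \sum_r\Bigl(|P_r|(r+1+\lg s)+\frac{\nu}{2^rs}\Bigr)
   =\Oh((\nu/s)\lg s). \]
The colours in use form an initial segment of the positive integers.
By~\eqref{eq:colours} there are $\Oh(\sqrt n)$ of them, so the additive
terms contribute $\Oh(\sqrt n\lg n)$ bits. This proves the space bound.

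\paragraph{Queries.}
Consider a query $(i,j,m)$, with $i$ in block $u$ and $j$ in block $v$. If
$v\le u+1$ we use Lemma~\ref{lem:tables}. Otherwise, choose $D=2^cB$ with
$D\le j-i+1<2D$, and a multiple $z$ of $D$ in $[i,j]$. The window
$W=W(D,z)$ contains $[i,j]$, and hence all of the blocks $u,\ldots,v$.
Every element to be reported is a candidate of $W$. With the first
definition this holds because $m\ge(j-i+1)/K\ge D/K$, and with the second
it is immediate.

Build the tables of Lemma~\ref{lem:tables} for the parts of $[i,j]$ in
blocks $u$ and $v$. For any candidate $a$, the window $W$ lies in one run
of $a$. The tables and counters therefore give $f_a([i,j])$ in constant
time. They also give $f_a([i,z])$, because $z$ is the end of a block. Now,
for each mark $p$ of $W$ that lies in $[i,j]$, read $a=S[p]$. Report $p$
and $f_a([i,j])$ if
\[ f_a([i,j])\ge m \quad\text{and}\quad
   \bigl(p\le z\ \text{ or }\ f_a([i,z])=0\bigr). \]
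An element with at least $m$ occurrences is reported exactly once: through
its left mark if it occurs in $[i,z]$, and through its right mark
otherwise. The total time is $\Oh(B+K)=\Oh(sK)$.
\qed
\end{proof}

Theorem~\ref{thm:index} follows by taking $K=\min\{n,\lceil1/\tau\rceil\}$
and a large enough constant $s$. We also obtain tight space for a fixed
threshold. Take the array $S$ of Lemma~\ref{lem:rename}, write down the
lowest $\lceil\lg K\rceil$ bits of each entry, and put the remaining high
parts, whose sum is $\Oh(n)$, in a prefix sum structure. Together with the
index for $s=2$, this is an encoding of $n\lg(1/\tau)+\Oh(n)$ bits with
$\Oh(1/\tau)$ query time.

\subsection{Tight Space with a Variable Threshold}
\label{sec:variable}

To make the time proportional to the ratio of the query, we would like to
have an index for each of $K=1,2,4,\ldots,2^T$, where $2^T$ is about
$1/\tau$. Built on the whole array, these indices would add
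$\varepsilon nT$ bits and spoil the leading constant. We therefore build
each index only on a subsequence that contains the entries it needs. We
then show that the array can be compressed by an amount proportional to
the total length of these subsequences.

\begin{lemma}
\label{lem:main}
Let $S[1..\nu]$ be an array of positive integers, with $\nu\le n$.
\begin{enumerate}
\item Let $T\ge0$ be an integer with $2^T=\Oh(n)$ and
  $\sum_pS[p]\le2^T\nu$. Then $S$ can be stored in
  $\nu T+\Oh(\nu+\sqrt n\lg^2n)$ bits, so that any entry can be read in
  constant time and any query of ratio $\rho\le2^T$ takes $\Oh(\rho)$
  time.
\item Suppose that the distinct elements of $S$ are $1,\ldots,\sigma$, in
  order of first occurrence. Then $S$ can be stored in
  $(\nu-\sigma)\lg\sigma+\Oh(\nu+\sqrt n\lg^2n)$ bits, with the same time
  bounds and no restriction on $\rho$.
\end{enumerate}
\end{lemma}

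\begin{proof}
We begin with part 1. For $0\le t\le T$, let $X_t$ be the set of positions
owned by $2^t$-regions of weight at least two. A $2^t$-dense interval is
also $2^{t+1}$-dense, so $X_0\subseteq X_1\subseteq\cdots\subseteq X_T$.
Let $M=\sum_{t=0}^T|X_t|$. We will save $M/16$ bits on the array and spend
$M/16$ bits on indices.

\paragraph{Compressing the array.}
Let $g(p)$ be the distance from $p$ to the previous occurrence of $S[p]$,
or $\infty$ if there is none. Consider a $2^t$-region of weight $f\ge2$.
The $f-1$ distances between consecutive positions that it owns sum to less
than its length, which is at most $2^{t+1}f\le2^{t+2}(f-1)$. So at least
$(f-1)/2\ge f/4$ of these distances are smaller than $2^{t+3}$. Summing
over the regions,
\[ \bigl|\{p:g(p)<2^{t+3}\}\bigr|\ge|X_t|/4. \]
Let $d(p)$ be the number of $t\in[0,T-1]$ with $g(p)<2^t$. If $d(p)>0$,
then $g(p)$ fits in $T-d(p)$ bits. Moreover,
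\[ \sum_pd(p)=\sum_{t=0}^{T-1}\bigl|\{p:g(p)<2^t\}\bigr|
   \ge\frac14\sum_{t=0}^{T-4}|X_t|\ge\frac M4-\nu. \]

Number the occurrences of each element from left to right. This splits the
positions into odd-numbered and even-numbered occurrences, and we choose
the class with the larger sum of $d(p)$. The positions of that class with
$d(p)>0$ are called \emph{copies}. The occurrence that precedes a copy is
in the other class, so it is not a copy. Put $d'(p)=d(p)$ for copies and
$d'(p)=0$ elsewhere. Then
\[ \Delta:=\sum_pd'(p)\ge M/8-\nu/2. \]

Each position $p$ gets a field of $T-d'(p)$ bits, and the fields are
concatenated. The field holds $g(p)$ if $p$ is a copy, and $S[p]\bmod2^T$
otherwise. One prefix sum structure stores the values
$\lfloor S[p]/2^T\rfloor$. Their sum is at most $\nu$, so it takes
$\Oh(\nu+\lg n)$ bits. A second one stores the values $d'(p)$, which
identify the copies and locate every field. To read a copy $p$ we read
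position $p-g(p)$, which is stored directly. Hence access takes constant
time.

The second structure takes at most $C\,\Phi(\nu,\Delta)+\Oh(\lg n)$ bits,
for an absolute constant $C\ge1$. By~\eqref{eq:phi} with $\lambda=2C$,
this is at most $\Delta/2+\Oh(\nu+\lg n)$. The fields take $\nu T-\Delta$
bits. So the number of bits used for the array is at most
\begin{equation}
\label{eq:array}
\nu T-\Delta/2+\Oh(\nu+\lg n)\le\nu T-M/16+\Oh(\nu+\lg n).
\end{equation}

\paragraph{Indexing the subsequences.}
We cannot afford a separate bit vector for each $X_t$, so sets of similar
size share one. Put a non-empty $X_t$ in group $\ell$ if
$\nu/2^{\ell+1}<|X_t|\le\nu/2^\ell$. For each non-empty group, let
$Y_\ell$ be its largest set, and store $Y_\ell$ as a bit vector using
Lemma~\ref{lem:bitvector}. By~\eqref{eq:phi} with $\lambda=2^\ell$, we
have $\Phi(|Y_\ell|,\nu)\le(\ell+2)\nu/2^\ell$. There are at most
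$1+\lg\nu$ groups, so these bit vectors take $\Oh(\nu+\lg^2n)$ bits in
total. The subsequence $S_\ell$ of $S$ at the positions in $Y_\ell$ is not
stored, but $\select$ gives constant-time access to it.

For each non-empty $X_t$, record its group $\ell$, and build the index of
Lemma~\ref{lem:index} on $S_\ell$ with $K=2^t$. We have
$X_t\subseteq Y_\ell$ and $|Y_\ell|<2|X_t|$. So if $s$ is a large enough
absolute constant, this index takes at most $|X_t|/16+\Oh(\sqrt n\lg n)$
bits. All the indices together take at most $M/16+\Oh(\sqrt n\lg^2n)$
bits.

Finally, apply Lemma~\ref{lem:tables} to $S$ with each block length
$1,2,4,\ldots,2^{\lceil\lg\nu\rceil}$. This takes $\Oh(\nu+\lg^4n)$ bits.
When we add these costs to~\eqref{eq:array}, the terms $M/16$ cancel and
the claimed space bound remains.

\paragraph{Queries.}
Let $(i,j,m)$ have ratio $\rho\le2^T$, and put $t=\lceil\lg\rho\rceil$. If
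$m=1$, the range has length $\rho$ and meets at most two blocks of length
$2^t$. Then Lemma~\ref{lem:tables} answers the query in $\Oh(\rho)$ time.

Let $m\ge2$. If $f_a([i,j])\ge m$, then $[i,j]$ is $2^t$-dense for $a$, so
it lies in a $2^t$-region of $a$ of weight at least two. All occurrences
of $a$ in $[i,j]$ therefore belong to $X_t$. If $X_t$ is empty, there is
nothing to report. Otherwise, let $\ell$ be its group, and use $\rank$ to
map $[i,j]$ to the corresponding range $[i',j']$ of $S_\ell$. Passing to
this range preserves every frequency that is at least $m$, and increases
no frequency. If it has fewer than $m$ entries, the answer is empty. If
not, $(i',j',m)$ has ratio at most $2^t$, and the index for $t$ answers it
in $\Oh(2^t)=\Oh(\rho)$ time. We map the reported positions back with
$\select$. This proves part 1.

\paragraph{Unrestricted ratios.}
For part 2, apply part 1 with $T=\lceil\lg\sigma\rceil$ and make two
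changes. First, mark the $\sigma$ first occurrences in a bit vector of
$\Oh(\nu)$ bits. The entry at a marked position is its rank among the
marked positions. No first occurrence is a copy, so we can delete $\sigma$
fields of $T$ bits each. The offsets of the remaining fields are corrected
with one $\rank$ operation. The leading term becomes
$(\nu-\sigma)T\le(\nu-\sigma)\lg\sigma+\nu$.

Second, $S$ has at most $2^T$ distinct elements, so we can add the index
from the last claim of Lemma~\ref{lem:index}, with $K=2^T$ and $s=2$. It
takes $\Oh(\nu+\sqrt n\lg n)$ bits and answers any query of ratio
$\rho>2^T$ in $\Oh(2^T)=\Oh(\rho)$ time.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
We may assume that $n\ge16$. Suppose first that $1/\tau\le n/\lg n$. Apply
Lemma~\ref{lem:rename} with $K=\lceil1/\tau\rceil$, and store the
resulting array by part 1 of Lemma~\ref{lem:main} with
$T=\lceil\lg(11K)\rceil$. This takes $n\lg(1/\tau)+\Oh(n)$ bits. A
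$\beta$-majority query has ratio at most $1/\beta\le K$, so it is answered
correctly in $\Oh(1/\beta)$ time.

Now suppose that $1/\tau>n/\lg n$. Number the $\sigma$ distinct elements
of $\A$ in order of first occurrence, and use part 2 of
Lemma~\ref{lem:main}. It remains to check that
$(n-\sigma)\lg\sigma\le n\lg(n/\lg n)+n$. This is clear if
$\sigma\le n/\lg n$. Otherwise, write $\sigma=xn/\lg n$ with $x>1$. Then
$\sigma\ge\sqrt n$, so $\sigma\lg\sigma\ge xn/2$, and
\[ (n-\sigma)\lg\sigma\le n\lg(n/\lg n)+n(\lg x-x/2)
   \le n\lg(n/\lg n)+n, \]
as required.
\qed
\end{proof}

Theorem~\ref{thm:compressed} follows by applying part 2 of
Lemma~\ref{lem:main} separately to groups of elements of similar
frequency. The details are in Appendix~\ref{app:compressed}.

\section{Lower Bound}

We now turn to Theorem~\ref{thm:lower}. Like the arguments
of~\cite{NT16,GN17}, both parts place a sequence of arbitrary permutations
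in the array and read it back through queries. Counting queries need
almost no padding. For decision queries we follow~\cite{GN17} in placing
one padding string before all the permutations, but ours has length
$\Oh(k^2)$ instead of $\Theta(k^4)$.

\paragraph{Counting queries.}
Assume that $n\ge4$. Let $\mu=\min\{1/\tau,n/\lg n\}\ge2$ and
$q=\lfloor\mu/2\rfloor\ge\mu/4$. The array consists of
$\lfloor n/q\rfloor$ permutations of $[1,q]$, the first of which is the
identity. Any remaining positions hold the element $1$.

In a range of length at most $2q\le1/\tau$, every element that occurs is a
$\tau$-majority. On such a range, a counting query returns the number
$c(i,j)$ of distinct elements. Let $j$ lie in a permutation other than the
first. The previous occurrence of $\A[j]$ is at distance less than $2q$,
and it is the largest $i<j$ with $c(i,j)=c(i,j-1)$. So the encoding
determines the array from left to right. There are
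$(q!)^{\lfloor n/q\rfloor-1}$ such arrays. Since $2q\lg q\le n$, the
logarithm of this number is at least
\[ (n/q-2)\lg(q!)\ge n\lg(q/e)-2q\lg q\ge n\lg\mu-\Oh(n). \]

\paragraph{Decision queries.}
We may assume that $n\ge k^2+2k$, as otherwise the bound is trivial. The
array starts with $k$ fixed permutations of $[1,k]$, the $a$-th of which
ends in $a$. Next come $k-1$ elements that occur nowhere else. They are
followed by $y=\lfloor(n-k^2-k+1)/k\rfloor$ arbitrary permutations
$\pi_1,\ldots,\pi_y$ of $[1,k]$. Any remaining positions hold the element
$1$.

Fix $a,x\in[1,k]$ and $t\in[1,y]$. Consider the range from the last
position of the $a$-th fixed permutation to the $x$-th position of
$\pi_t$. It consists of one occurrence of $a$, the $k-1$ unique elements,
$c=(k-a)+(t-1)$ whole permutations, and the first $x$ entries of $\pi_t$.
Its length is $(c+1)k+x$, so a $1/k$-majority is an element with at least
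$c+2$ occurrences. Every element other than $a$ has at most $c+1$. The
element $a$ has $c+2$ exactly when it is among the first $x$ entries of
$\pi_t$. Varying $a$, $x$ and $t$ therefore recovers every $\pi_t$. Since
$y\ge n/k-(k+2)$, the logarithm of the number of arrays is
\[ y\lg(k!)\ge n\lg(k/e)-(k^2+2k)\lg k. \]
This completes the proof of Theorem~\ref{thm:lower}.

\appendix

\section{Missing Details for Lemma~\ref{lem:tables}}
\label{app:tables}

At query time we build the two-level hash table of Fredman, Koml\'os and
Szemer\'edi~\cite{FKS84} for the whole block. Its random choices are
replaced by stored seeds that are known to work well for this block.

\paragraph{One block.}
A \emph{seed list} is a sequence $h_0,h_1,\ldots,h_y$ of seeds, where
$y=\lceil\lg n\rceil+3$. Given a block with $b\le2n$ entries, use $h_0$ to
distribute the entries over $b$ buckets. Compare each entry with the
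distinct elements already in its bucket, and append it only if it is new.
For a bucket with $x\ge1$ distinct elements, try $h_1,h_2,\ldots$ with
range $[1,x^2]$ until one of them is injective on the bucket. Place each
element in the cell given by that function. The construction fails if some
bucket exhausts the list.

Suppose that the seeds are independent and random. In expectation, each
entry shares its bucket with at most one distinct element other than its
own, and the sum of $x^2$ over the buckets is at most $2b$. Given $h_0$,
the trials for one bucket are independent. Each takes $\Oh(x^2)$ time and
fails with probability at most $\binom x2/x^2<1/2$. So the expected time
is at most $Cb$ for a constant $C$, and the construction fails with
probability at most $b2^{-y}\le1/4$. Call the list \emph{good} for the
block if the construction succeeds within $4Cb$ steps. By Markov's
inequality, a random list is good with probability at least $1/2$.

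\paragraph{All blocks.}
By averaging, for any collection of blocks there is a list that is good
for at least half of them. Start with all $N=\lceil\nu/B\rceil$ blocks,
choose such a list, assign it to the blocks for which it is good, and
repeat on the rest. This produces $\Oh(\lg n)$ lists, which we store in
$\Oh(\lg^3n)$ bits. Let $\gamma_u$ be the number of the list assigned to
block $u$. At most $N/2^{t-1}$ blocks have $\gamma_u\ge t$, so
$\sum_u\gamma_u\le2N$. A prefix sum structure stores these numbers in
$\Oh(N+\lg n)$ bits.

Given an interval $I$ in block $u$, we run the construction with list
$\gamma_u$, which takes $\Oh(B)$ time. We then scan $I$, record a counter
and a position in the cell of each element, and list the elements as they
are first seen. Each occupied cell holds its element, so a lookup also
detects elements that are absent from the block, and returns zero for
them. This proves Lemma~\ref{lem:tables}.

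\section{Missing Details for Theorem~\ref{thm:compressed}}
\label{app:compressed}

\subsection{Preliminaries: Majorities on Small Alphabets}

We use the small-alphabet structure of Belazzougui et al.\ (Section~4 of
the arXiv version of~\cite{BGMNN21}). It is built on the wavelet tree
of~\cite{BN15}, which supplies the operations in the first item below.

\begin{lemma}[\cite{BGMNN21,BN15}]
\label{lem:small}
A sequence $G[1..n]$ over an alphabet of size $\Oh(\lg n)$ can be stored
in $nH_0(G)+o(n)$ bits, supporting:
\begin{enumerate}
\item $\access$, and $\rank$ and $\select$ for any symbol, in constant
  time;
\item for any range $[i,j]$ and any $\beta\in(0,1)$, reporting the symbols
  that occur more than $\beta(j-i+1)$ times in $G[i..j]$, in
  $\Oh(1/\beta)$ time.
\end{enumerate}
\end{lemma}

\subsection{Handling Large Alphabets}

We use the alphabet partitioning of Barbay et al.~\cite{BCGNN14}. As
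in~\cite{BGMNN21}, a query first finds the frequent groups of elements,
and then searches inside each of them.

Call an element $a$ \emph{common} if $n_a\ge n/\lg n$, and \emph{rare}
otherwise. Each common element forms a class by itself, and we store its
name explicitly. The rare elements with $\lfloor\lg n_a\rfloor=\ell$ form
the class $\Sigma_\ell$. There are $\Oh(\lg n)$ non-empty classes. Let
$G[p]$ be the class of $\A[p]$, and store $G$ using Lemma~\ref{lem:small}.

Let $n'$ be the number of positions that hold rare elements. Each of them
contributes more than $\lg\lg n$ to $nH_0$, so
\begin{equation}
\label{eq:rare}
n'\le\min\{n,\;nH_0/\lg\lg n\}.
\end{equation}

Consider a non-empty class $\Sigma_\ell$ with $\sigma_\ell$ elements and
$\nu_\ell$ occurrences. Take the subsequence of $\A$ formed by these
occurrences, renumber its elements in order of first occurrence, and store
it by part 2 of Lemma~\ref{lem:main}. To undo the renumbering, store
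$\Sigma_\ell\subseteq[1,\sigma]$ using Lemma~\ref{lem:dictionary}. Add a
table of $\sigma_\ell\lceil\lg\sigma_\ell\rceil$ bits that maps each new
number to the rank of its element in $\Sigma_\ell$. In total the class
takes
\[ \nu_\ell\lg\sigma_\ell+
   \Oh\bigl(\nu_\ell+\Phi(\sigma_\ell,\sigma)+\sqrt n\lg^2n\bigr) \]
bits.

\paragraph{Space.}
We have $\sigma_\ell\le n'/2^\ell$ and $\sigma\le n'+\lg n$.
So~\eqref{eq:phi} with $\lambda=2^\ell$ gives
$\sum_\ell\Phi(\sigma_\ell,\sigma)=\Oh(n'+\lg n)$. For $a\in\Sigma_\ell$
we have $\nu_\ell\ge2^\ell\sigma_\ell>n_a\sigma_\ell/2$, and hence
$\lg\sigma_\ell<\lg(\nu_\ell/n_a)+1$. It follows that
\[ nH_0(G)+\sum_\ell\nu_\ell\lg\sigma_\ell
   \le nH_0(G)+\sum_\ell\sum_{a\in\Sigma_\ell}n_a\lg\frac{\nu_\ell}{n_a}+n'
   =nH_0+n'. \]
The total space is $nH_0+\Oh(n')+o(n)$ bits, which by~\eqref{eq:rare} is
the claimed bound.

\paragraph{Queries.}
To read $\A[p]$, find its class in $G$. If the class is rare, one $\rank$
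operation gives the position to read in its subsequence, and we undo the
renumbering. This takes constant time.

For a $\beta$-majority query on a range of length $L$, let
$m=\lceil\beta L\rceil$. Query $G$ with threshold
$(m-\frac12)/L\ge\beta/2$. In $\Oh(1/\beta)$ time this returns the classes
with at least $m$ occurrences in the range, and these include the class of
every $\beta$-majority. A returned common class is itself a
$\beta$-majority. For a returned class $\Sigma_\ell$, two $\rank$
operations map the query to a range of its subsequence, of some length
$L_\ell\ge m$. Lemma~\ref{lem:main} finds the elements with at least $m$
occurrences there in $\Oh(L_\ell/m)$ time, and we read their names at the
reported positions. Since $\sum_\ell L_\ell\le L$, the total time is
$\Oh(1/\beta+L/m)=\Oh(1/\beta)$. This proves
Theorem~\ref{thm:compressed}.

\end{document}
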